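\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\k}{\kappa}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bp}{\boldsymbol{\phi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Instability of all periodic wave trains]{Instability of all periodic wave trains in\\ a full-dispersion shallow water model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nonconstant, periodic traveling wave of class $H^1$ of the full-dispersion shallow water equations is spectrally and nonlinearly unstable, whatever its amplitude and wave number. Its unstable spectrum has infinitely many components. For small amplitude we show that modulational instability occurs exactly when the wave number is greater than or equal to the critical value of Hur and Pandey. We also show that the first collision of eigenvalues away from the origin produces a growth rate quadratic in the amplitude at every wave number, as Creedon, Deconinck and Trichtchenko conjectured.
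\end{abstract}

\maketitle

\section{Introduction}

Benjamin and Feir \cite{BF} and Whitham \cite{W67} found that slow modulations destabilize a small Stokes wave once the product of its wave number and the depth exceeds $1.363\dots$. Bridges and Mielke \cite{BM} gave a proof, and Berti, Maspero and Ventura \cite{BMV} settled the critical depth. A wave below the threshold may still be unstable, through spectrum far from the origin \cite{HY,BCMV,Yang}. One is led to ask whether any periodic wave is stable. We answer this for a model that retains the dispersion relation of water waves.

\subsection*{The full-dispersion shallow water equations}
Hur and Pandey \cite{HP} proposed the system
\begin{equation}\label{E:main}
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_tu+K(D)\partial_x\rho+u\partial_xu=0,\qquad K(k)=\frac{\tanh k}{k},
\end{equation}
where $\rho=1+\eta$ is the depth, $u$ is the velocity, and $D=-i\partial_x$. Their main result is that a sufficiently small wave train of period $2\pi/\k$ is modulationally unstable if $\k>\k_c\approx1.610$, and has no unstable spectrum near the origin if $\k<\k_c$. We complete this criterion, and then show that instability requires neither the smallness nor the restriction on $\k$.

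\subsection*{Modulational instability}
The calculation in \cite{HP} does not decide the case $\k=\k_c$, and the uniqueness of $\k_c$ is inferred there from a graph. We prove the uniqueness, and Theorem~\ref{T:MI} shows that at amplitude $a$ the threshold moves to
\[
\k_*(a)=\k_c-C_*a^2+O(a^4),\qquad C_*>0.
\]
Hence sufficiently small wave trains are modulationally unstable if and only if $\k\geq\k_c$. This agrees with the result of \cite{BMV} for water waves. We use Whitham's averaged Lagrangian \cite{W74}, after proving that it governs the spectrum near the origin. For justifications of this kind for other equations, see \cite{BNR,CMP}.

\subsection*{Instability away from the origin}
No instability was detected in \cite{HP} at the nonzero collisions of eigenvalues. Numerical computations \cite{CJ,CDT} later found some. Creedon, Deconinck and Trichtchenko \cite{CDT} expanded the eigenvalues formally, plotted the leading coefficient, and conjectured that the first collision produces a growth rate of order $a^2$ for every $\k>0$. Theorem~\ref{T:first} proves the conjecture. It also corrects the conclusion drawn for this collision in Appendix~B of the 2016 preprint of \cite{HP}.

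\subsection*{Waves of arbitrary amplitude}
Our principal result is Theorem~\ref{T:all}:
\begin{quote}
\emph{Every nonconstant, periodic traveling wave of \eqref{E:main} of class $H^1$ is spectrally unstable, and its unstable spectrum has infinitely many connected components.}
\end{quote}
The wave need not be small or even, nor lie on a bifurcation branch. The closest earlier result is due to Rodrigues, Sun and Yang \cite{RSY}, for the water wave problem in finite depth. They construct high-frequency instability indices and propagate the small amplitude results of \cite{BCMV} along the Stokes branch by analyticity. This gives instability outside an exceptional set of waves, which they expect to contain no nonconstant wave.

For \eqref{E:main} we exclude exceptional waves by a different argument. At high frequency the spectral problem is exponentially close to a Hill equation, and each gap of that equation which is not too short creates unstable spectrum. If all high gaps were too short, the complex singularities of the potential would be restricted as for finite-gap potentials (compare \cite{AMM}). We continue the wave beyond its first complex singularity and find a second one that violates the restriction. Continuation of steady waves by a complex differential equation was used for Stokes waves in \cite{PT}.

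\subsection*{Nonlinear instability}
Theorem~\ref{T:NL} shows that each of these waves is nonlinearly unstable, to localized and to subharmonic perturbations. The proof follows Grenier's scheme \cite{Grenier}, which Jin, Liao and Lin \cite{JLL} applied to periodic waves of scalar dispersive equations. See \cite{BMV2} for small water waves.

We do not treat surface tension or singular limiting waves, and we do not determine which large waves are unstable near the origin.

\subsection*{Notation}
The mean of a periodic function is $\av f$, and $\av{f,g}=\av{f\bar g}$. Let $G(k)=k\tanh k$ and $\Omega(k)=k\sqrt{K(k)}$. The function $\Omega$ is odd, and $0<\Omega'<1$, $\Omega''<0$ on $(0,\infty)$. The constant $C$ may change from line to line. Auxiliary letters introduced after Section~\ref{S:waves} keep their meaning only within the argument in which they occur.

\section{Periodic wave trains}\label{S:waves}

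\subsection{Positivity and regularity}
A \emph{wave train} is a nonconstant solution of \eqref{E:main} that depends only on $x-ct$, has period $\ell=2\pi/\k$, and is locally of class $H^1$. With $w=c-u$, it satisfies
\begin{equation}\label{E:profile}
\rho w=j,\qquad K(D)\rho+\tfrac12w^2=\text{const}
\end{equation}
for some $j\in\R$.

\begin{lemma}[Regularity]\label{L:reg}
For any wave train, $j\neq0$, $\rho>0$, and $\rho$, $w$ are real analytic.
\end{lemma}

\begin{proof}
The function $\rho$ is not constant, so $0<\av{\rho'K(D)\rho'}=-\av{ww'\rho'}$. If $j=0$, then $\rho$ vanishes on the open set $\{w\neq0\}$ and the right side is zero. Hence $j\neq0$, and $\rho$ has one sign. The right side equals $j^2\av{(\rho')^2\rho^{-3}}$, so $\rho>0$.

Differentiation of \eqref{E:profile} gives $(\tanh D)\rho=iww'$, that is,
\begin{equation}\label{E:ODE}
w^2w'=i(j-Fw),\qquad\text{where}\quad F=(1+\tanh D)\rho.
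\end{equation}
Since $1+\tanh k\leq2\min(1,e^{2k})$, the function $F$ is continuous for $0\leq\Im x\leq1$ and holomorphic inside. Picard iteration for \eqref{E:ODE} in small upper half-discs extends $w$ holomorphically above the real axis. Schwarz reflection finishes the proof.
\end{proof}

The system \eqref{E:main} is invariant under Galilean transformations, under $(x,u)\mapsto(-x,-u)$, and under the scaling $(\rho,u,t)\mapsto(s^2\rho,su,t/s)$, $s>0$. We therefore take $j>0$, and we may normalize either $\av\rho$ or $j$ to be $1$.

\subsection{The spectral problem}
In the moving frame the linearization of \eqref{E:main} is
\[
\partial_t\bv=\L\bv,\qquad \L=\partial_x\begin{pmatrix}w&-\rho\\-K(D)&w\end{pmatrix},\qquad \bv=\begin{pmatrix}\zeta\\v\end{pmatrix},
\]
on $L^2(\R)^2$ with domain $H^1(\R)^2$. Let $\L(\xi)=e^{-i\xi x}\L e^{i\xi x}$ act on $\ell$-periodic functions. Since $w>0$ and $\partial_xK(D)$ is bounded, $\L(\xi)-\lambda:H^1\to L^2$ is Fredholm of index zero, depends analytically on $\xi$, and has smooth null vectors. By the Bloch transform, $\spec\L$ is thus the set of all eigenvalues of $\L(\xi)$, $\xi\in\R$.

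The wave train is \emph{spectrally unstable} if $\spec\L$ meets $\{\Re\lambda>0\}$. It is \emph{modulationally unstable} if $\L(\xi)$ has an eigenvalue with $\Re\lambda>0$ for some $(\xi,\lambda)$ arbitrarily near $(0,0)$, and \emph{modulationally stable} otherwise.

Let $\lambda=i\omega\neq0$ and $f=(\rho v-w\zeta)/(j\lambda)$. The first component of $\L\bv=\lambda\bv$ says that $\zeta=-jf'$, and then $v=w(\lambda f-wf')$. The second component becomes
\begin{equation}\label{E:P}
P(\omega)f:=(\omega-Dw)\rho^{-1}(\omega-wD)f-G(D)f=0.
\end{equation}
The steps are reversible. Hence $i\omega\neq0$ is an eigenvalue of $\L(\xi)$ if and only if \eqref{E:P} has a nonzero solution with $f(x+\ell)=e^{i\xi\ell}f(x)$.

\subsection{Small amplitude expansion}
Let $z=\k x$, $\bar\rho=\av\rho$, $\rho=\bar\rho(1+h(z))$ and $J=j^2/\bar\rho^3$. Then \eqref{E:profile} says that $h$ is a critical point of
\[
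\mathcal W(h;J,\k)=\tfrac12JI-\tfrac12\av{hK(\k D_z)h},\qquad I=\av{(1+h)^{-1}}-1,
\]
among $2\pi$-periodic functions of mean zero. We put $M=\sqrt J\,I$ and
\begin{gather*}
\tau=\tanh\k,\qquad c_0=\sqrt{K(\k)},\qquad d=1+\tau^{-2},\\
\theta=\tfrac98d-\tfrac32>0,\qquad \chi=-\tfrac{81}{128}d^3+\tfrac{81}{32}d^2-\tfrac94d+\tfrac12.
\end{gather*}

\begin{lemma}[Small wave trains]\label{L:small}
For $\k>0$ and small $|a|$ there is an even critical point
\[
h=a\cos z+\tfrac34da^2\cos2z+O(a^3),\qquad 2\av{h\cos z}=a,
\]
which is analytic in $(a,\k)$. The corresponding $J$ and $M$ are analytic in $(a^2,\k)$, and
\begin{equation}\label{E:JM}
M=\tfrac12c_0a^2+O(a^4),\qquad \sqrt J=c_0+\theta M+\frac{3\chi}{2c_0}M^2+O(M^3).
\end{equation}
For $a\neq0$ the critical point is nondegenerate among even functions of mean zero.
\end{lemma}

Up to the symmetries above and a reparametrization, these are the waves of \cite[Theorem~2.1]{HP}, for all values of the integration constants allowed there.

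\begin{proof}
At $h=0$ and $J=K(\k)$ the Hessian $J-K(\k D_z)$ has the even kernel $\R\cos z$. The implicit function theorem determines the higher coefficients of $h=a\cos z+a_2\cos2z+a_3\cos3z+\cdots$ analytically in $(a,J,\k)$. A shift by $\pi$ shows that the reduced functional is even in $a$. With $d_n=J/(J-K(n\k))$, the terms through order $a^6$ are
\begin{multline*}
\frac{2\mathcal W}{J}=\frac{J-K(\k)}{2J}a^2+\frac{a_2^2}{2d_2}+\frac{a_3^2}{2d_3}-\frac34a^2a_2-\frac32aa_2a_3\\
+\frac38a^4+\frac32a^2a_2^2+\frac12a^3a_3-\frac54a^4a_2+\frac5{16}a^6.
\end{multline*}
To leading order, $a_2=\frac34d_2a^2$ and $a_3=d_3(\frac98d_2-\frac12)a^3$. In terms of $A=a^2/2$ the reduced functional is
\begin{gather*}
2\mathcal W=(J-K(\k))A-J\Theta A^2+J\Sigma A^3+O(A^4),\\
\Theta=\tfrac98d_2-\tfrac32,\qquad \Sigma=\tfrac{27}4d_2^2-\tfrac{15}2d_2+\tfrac52-d_3(\tfrac94d_2-1)^2.
\end{gather*}
At $J=K(\k)$ we have $d_2=d$, $d_3=\frac38(d+2)$, $\Theta=\theta$ and $\dot\theta:=J\partial_J\Theta=\frac98(d-d^2)$. We solve $\partial_A\mathcal W=0$ for $J$. Since $\theta\neq0$, the critical point is nondegenerate for $a\neq0$. Moreover,
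\[
\frac J{c_0^2}=1+2\theta A+(4\theta^2+4\theta\dot\theta-3\Sigma)A^2+O(A^3),\qquad
I=2\partial_J\mathcal W=A-(\theta+\dot\theta)A^2+O(A^3).
\]
Elimination of $A$ gives \eqref{E:JM}, because $\theta^2+2\theta\dot\theta-\Sigma=\chi$ at $J=K(\k)$.
\end{proof}

\section{Modulational instability}

In this section the wave train is that of Lemma~\ref{L:small}, with $a\neq0$.

\subsection{Reduction to the modulation equations}
Let
\[
\bar u=\av u,\qquad N=\k^{-1}\av{(\rho-\bar\rho)u},\qquad H=\tfrac12\av{\rho u^2+\rho K(D)\rho}.
\]
Since $u=c-j/\rho$, we have $\k N=\bar\rho^{3/2}M$. So $(\bar\rho,\bar u,\k,N)$ are local coordinates on the family of wave trains, and we regard $H$ as a function of them. We call $V\in\mathbb C$ a \emph{characteristic speed} if
\begin{equation}\label{E:char}
\delta H_{\bar\rho}=V\delta\bar u,\qquad \delta H_{\bar u}=V\delta\bar\rho,\qquad \delta H_\k=V\delta N,\qquad \delta H_N=V\delta\k
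\end{equation}
for some nonzero complex variation $(\delta\bar\rho,\delta\bar u,\delta\k,\delta N)$.

\begin{lemma}[Spectrum near the origin]\label{L:Whitham}
Suppose that there are exactly four distinct characteristic speeds. Then the wave train is modulationally unstable if and only if one of them is not real.
\end{lemma}

\begin{proof}
Write $(\rho,\rho u)=\bk_1+\bk_2\Phi'(z)$, where $\Phi$ is odd and periodic, $\bk_1=(\bar\rho,\bar m)$, $\bk_2=(\k,\k c)$ and $\bar m=c\bar\rho-j$. Since $\partial_aJ\neq0$, the vectors $\bk_1,\bk_2$ are also local coordinates on the family. With $U(\rho,m)=m^2/(2\rho)$, let
\[
\mathcal A=\av{U(\bk_1+\bk_2\Phi')}-\tfrac12\bar\rho^2-\tfrac12\av{\Phi G(\k D_z)\Phi}
=\frac{\bar m^2}{2\bar\rho}-\frac{\bar\rho^2}2+\bar\rho^2\mathcal W.
\]
The wave train is a zero of the gradient $\mathcal A_\Phi=-\partial_z(\bk_2\cdot U')-G(\k D_z)\Phi$. Denote the critical value by $\mathcal A_*(\bk_1,\bk_2)$.

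For $\bx=(\xi,\sigma)$ we have
\[
e^{-i\xi x}P(c\xi-\sigma)e^{i\xi x}=(\bk_2D_z+\bx)\cdot U''(\bk_2D_z+\bx)-G(\k D_z+\xi)=P_0+P_1+P_2+\cdots,
\]
where $P_n$ is homogeneous of degree $n$ in $\bx$. The operator $P_0$ is the Hessian of $\mathcal A$ and preserves parity. It is invertible on odd functions by Lemma~\ref{L:small}. Its even kernel contains $e_1=1$ and $e_2=\Phi'$, and is no larger, since it has dimension two at $a=0$.

For real $\bx$ and $p=1,2$, let $\partial_p=\bx\cdot\nabla_{\bk_p}$. We claim that, with $\Phi$ held fixed,
\begin{equation}\label{E:ids}
P_1e_p=i\,\partial_p\mathcal A_\Phi,\qquad \av{P_2e_p,e_q}=\partial_p\partial_q\mathcal A.
\end{equation}
Indeed, since $G'(0)=0$,
\begin{align*}
P_1e_1&=D_z(\bk_2\cdot U''\bx),\\
P_1e_2&=D_z(\bk_2\cdot U''\bx\,\Phi'+\bx\cdot U')-i\xi D_zG'(\k D_z)\Phi,
\end{align*}
which is the first identity. The second follows from $P_2=\bx\cdot U''\bx-\frac12\xi^2G''(\k D_z)$ and $G''(0)=2$.

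A Lyapunov--Schmidt reduction to the span of $e_1,e_2$ turns \eqref{E:P}, for small $\bx$, into $\det\mathbf P(\bx)=0$. Here $\mathbf P$ is an analytic $2\times2$ matrix, Hermitian for real $\bx$. Since $P_1e_p$ is odd, \eqref{E:ids} and the formula for the second derivative of a critical value give
\[
\mathbf P_{pq}=\av{P_2e_p,e_q}-\av{P_0^{-1}P_1e_p,P_1e_q}+O(|\bx|^3)=\partial_p\partial_q\mathcal A_*+O(|\bx|^3).
\]
Therefore $\xi^{-4}\det\mathbf P(\xi,V\xi)=\mathcal P(V)+O(\xi)$, where $\mathcal P$ is a real polynomial of degree at most four.

Now $\partial_{\bar m}\mathcal A_*=\bar u$, $\partial_{\k c}\mathcal A_*=N$ and $H=\bar m\bar u+\k cN-\mathcal A_*$. Thus $H_{\bar u}=\bar m$, $H_N=\k c$, $H_{\bar\rho}=-\partial_{\bar\rho}\mathcal A_*$ and $H_\k=-\partial_\k\mathcal A_*$. The equation $\mathcal P(V)=0$ means that some nonzero variation with $\delta\bar m=V\delta\bar\rho$ and $\delta(\k c)=V\delta\k$ annihilates $-H_{\bar\rho}+V\bar u$ and $-H_\k+VN$. This is \eqref{E:char}. So $\mathcal P$ has degree four and simple roots $V_n$. For small $\xi$, the function $\det\mathbf P(\xi,\cdot)$ then has exactly four small zeros, $\sigma=V_n\xi+O(\xi^2)$, and they are real when $V_n$ is real. The eigenvalues are $\lambda=i(c\xi-\sigma)$, and nonreal $V_n$ occur in conjugate pairs.
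\end{proof}

\subsection{The index and its first correction}
Galilean and scaling invariance give
\[
H=\tfrac12\bar\rho\bar u^2+\bar u\k N+\tfrac12\bar\rho^2+\bar\rho^2E(\k,\k N\bar\rho^{-3/2}),\qquad E(\k,0)=0.
\]
At $\bar\rho=1$, $\bar u=0$ we have $\partial_ME=H_N/\k=c=\sqrt J+M$. Hence, by \eqref{E:JM},
\[
E(\k,M)=c_0M+\frac{1+\theta}2M^2+\frac{\chi}{2c_0}M^3+O(M^4).
\]
We evaluate \eqref{E:char} at $\bar\rho=1$, $\bar u=0$, and put $g=\Omega'(\k)$. For $M=0$ the characteristic speeds are $1,-1,g,g$. The first two remain real and simple for small $M$.

Near $V=g$ we eliminate $\delta\bar\rho$ and $\delta\bar u$. This leaves $(V-\tilde H_{\k N})^2=\tilde H_{\k\k}\tilde H_{NN}$, where, for $p,q\in\{\k,N\}$,
\[
\tilde H_{pq}=H_{pq}-H_{p\bar u}H_{q\bar u}-\frac{(H_{p\bar\rho}+VH_{p\bar u})(H_{q\bar\rho}+VH_{q\bar u})}{H_{\bar\rho\bar\rho}-V^2}.
\]
Up to errors $O(M^2)$, and with $\theta'=d\theta/d\k$, we find $\k^2\tilde H_{\k\k}=\k\Omega''M$ and
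\begin{align*}
\tilde H_{\k N}&=g+\Big(1+2\theta+\k\theta'-\frac{(g/2+V)(c_0/2+V)}{1-V^2}\Big)M,\\
\k^{-2}\tilde H_{NN}&=\theta+\frac{3\chi}{c_0}M-\frac{(c_0/2-(1+\theta)M+V)^2}{1-c_0M/4-V^2}.
\end{align*}
Let $r=(c_0/2+g)/(1-g^2)$ and
\begin{align*}
\Gamma&=\theta-\frac{(c_0/2+g)^2}{1-g^2},&\alpha&=1+2\theta+\k\theta'-\tfrac32gr,\\
\beta&=\frac{3\chi}{c_0}+2(1+\theta)r-\tfrac14c_0r^2,&\gamma&=-2r(1+gr).
\end{align*}
The equation for $\nu=V-g$ reads
\[
\big(\nu-\alpha M+O(M^2+M|\nu|)\big)^2-\k\Omega''M(1+O(M))\big(\Gamma+\beta M+\gamma\nu+O(M^2+|\nu|^2)\big)=0.
\]
The left side is analytic and has two small zeros. It is strictly convex for small real $\nu$, and its minimum is attained at $\nu=O(M)$. Completing the square, we see that the minimum equals $-\k\Omega''M\Delta$, where $\Delta$ is analytic in $(\k,M)$ and
\begin{equation}\label{E:Delta}
\Delta=\Gamma+M\Gamma_1+O(M|\Gamma|+M^2),\qquad \Gamma_1=\beta+\alpha\gamma+\tfrac14\k\Omega''\gamma^2.
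\end{equation}
Since $\Omega''<0$, Lemma~\ref{L:Whitham} gives modulational instability if $\Delta>0$ and modulational stability if $\Delta<0$.

\begin{remark*}
The function $-8(1-g^2)(K(\k)-K(2\k))\Gamma$ is the factor $i_4$ of the index in \cite{HP}, provided that the initial $3$ in the formula of the 2016 preprint is read as multiplying the first three terms.
\end{remark*}

\subsection{Critical wave number}

\begin{lemma}[Sign of the index]\label{L:sign}
The function $\Gamma$ has exactly one zero $\k_c$ in $(0,\infty)$. Moreover $1.60<\k_c<1.62$, $\Gamma'(\k_c)>0$ and $\Gamma_1(\k_c)>1$.
\end{lemma}

\begin{proof}
Let $s=\k(1-\tau^2)/\tau\in(0,1)$, so that $g=c_0(1+s)/2$. The sign of $\Gamma$ is that of $\frac32f_1f_2-1$, where
\[
\frac32f_1f_2=\frac{\theta(1-g^2)}{(c_0/2+g)^2},\qquad f_1=\frac{3-\tau^2}{(2+s)^2},\qquad f_2=\frac1{\tau^2}\Big(\frac\k\tau-\frac{(1+s)^2}4\Big).
\]
From $\k/\tau=\sum_{n\geq0}\tau^{2n}/(2n+1)\geq1+\tau^2/3$ we obtain
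\[
\frac{-s'}{2+s}=\frac{1-\tau^2}{\tau(2+s)}\Big(\frac\k\tau(1+\tau^2)-1\Big)\geq\tau(1-\tau^2)\frac{4+\tau^2}9>\frac{\tau(1-\tau^2)}{3-\tau^2}.
\]
This says that $f_1'>0$. Next, $(1+s)/2=1-\varepsilon$ with $\varepsilon=\sum_{n\geq1}\tau^{2n}/(4n^2-1)$, so
\[
\tau^2f_2=\sum_{n\geq1}\frac{\tau^{2n}}{2n-1}-\varepsilon^2.
\]
The coefficients of $\varepsilon$ decrease and add up to $1/2$. For $n\geq2$ the coefficient of $\tau^{2n}$ in $\varepsilon^2$ is therefore at most $1/(n^2-1)\leq1/(2n-1)$. Hence $f_2\geq1$, $f_2'\geq0$ and $(f_1f_2)'>0$. As $\Gamma(1.60)=-0.0059\dots$ and $\Gamma(1.62)=0.0060\dots$, only the bound on $\Gamma_1$ remains.

The functions $\tau$, $c_0$, $g$ are monotone. Their values at the endpoints show that
\[
0.9216<\tau<0.9247,\qquad 0.755<c_0<0.759,\qquad 0.473<g<0.479
\]
on $[1.60,1.62]$. It follows that $2.169<d<2.178$, $0.94<\theta<0.951$ and $1.09<r<1.12$. On this range $\chi$ decreases in $d$ and exceeds $1.06$. Also
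\[
\k\theta'=-\frac{9\k(1-\tau^2)}{4\tau^3}<-0.65,\qquad \k\Omega''=\frac{(1-\tau^2)(1-\k\tau)-g^2}{c_0}>-0.41.
\]
Thus $\alpha<1.5$, $\beta>8$ and $-3.5<\gamma<0$, so that $\Gamma_1>8-5.25-1.26>1$.
\end{proof}

By \eqref{E:Delta}, \eqref{E:JM} and the implicit function theorem, $\Delta$ changes sign across a single analytic curve through $(\k,a)=(\k_c,0)$. We have proved the following.

\begin{theorem}[Threshold of modulational instability]\label{T:MI}
There is an even analytic function
\[
\k_*(a)=\k_c-C_*a^2+O(a^4),\qquad C_*=\frac{c_0\Gamma_1}{2\Gamma'}(\k_c)>0,
\]
with the following property. For $\k$ in a compact subset of $(0,\infty)$ and $a\neq0$ sufficiently small, the wave train of Lemma~\ref{L:small} is modulationally unstable if $\k>\k_*(a)$ and modulationally stable if $\k<\k_*(a)$. In particular, for fixed $\k$, sufficiently small wave trains are modulationally unstable if and only if $\k\geq\k_c$.
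\end{theorem}

\section{Instability at the first collision}

\subsection{Collision condition}
Fix $\k>0$, take $\bar\rho=1$, and let $\tilde\Omega(k)=\Omega(\k k)/\Omega(\k)$. Since $\tilde\Omega$ increases and $\tilde\Omega(2)<2$, there is a unique $b\in(1,2)$ with $\tilde\Omega(b-1)+\tilde\Omega(b+1)=2$. Define $s\in(0,1)$, $q$ and $p>0$ by
\[
\tilde\Omega(b\pm1)=1\pm s,\qquad q=s^2,\qquad b-s=sp.
\]
This is the collision of $(2,-)$ and $(0,+)$ in \cite{HP}. We put
\[
B=(4p^2+16p+15)q^2+(2p^3+9p^2-8p-30)q+15-8p-p^2.
\]

\begin{theorem}[Quadratic growth rate]\label{T:first}
For every $\k>0$ we have $B>0$. For small $a\neq0$, the spectrum of the wave train of Lemma~\ref{L:small} contains a point $\lambda=i\Omega(\k)sp+O(a^2)$ with
\[
\Re\lambda=\frac{\Omega(\k)B}{16p\sqrt{1-q}}\,a^2+O(a^3)>0.
\]
\end{theorem}

We first record two identities. Let $T=\tanh(\k b)/\tau$. The addition formula for $\tanh$ turns $\tilde\Omega^2(b\pm1)=(1\pm s)^2$ into
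\[
(1\pm s)^2(1\pm\tau^2T)=(b\pm1)(T\pm1).
\]
The sum of these equations gives $T=s/(1+p-2\tau^2)$. Their difference, together with $\tilde\Omega^2(b)=bT$, then gives
\begin{equation}\label{E:add}
\frac1{\tau^2}=\frac{2p-1+q}{p^2},\qquad \frac1{\tilde\Omega^2(b)-q}=\frac{p(1+q)-1+q}{2qp^2}.
\end{equation}

\subsection{Positivity of $B$}
Since $\tau<1$, \eqref{E:add} shows that $q>(p-1)^2$. Since $\tanh$ increases, $4s=\tilde\Omega^2(b+1)-\tilde\Omega^2(b-1)>(b+1)-(b-1)$, so that $q>1/4$.

Regard $B$ as a quadratic in $q$. Its discriminant is $p^2((2p^2+9p-4)^2-160)$, which is negative for $0<p\leq4/3$. So $B>0$ in this range. For $p\geq4/3$ and $q\geq1/4$ we have $\partial_qB\geq2p^3+11p^2-\frac{45}2>0$. Finally,
\begin{align*}
B|_{q=1/4}&=\tfrac1{16}(2p-3)(4p^2+18p-45)\geq0&&\text{for }0<p\leq3/2,\\
B|_{q=(p-1)^2}&=2p^2(2p-3)(p+2)(p^2-2)\geq0&&\text{for }p\geq3/2.
\end{align*}
Hence $B>0$ in all cases.

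\subsection{Spectral perturbation calculation}
Let $\omega=j\k\varpi$. The entry of $(j\k)^{-2}P(\omega)$ between $e^{ikz}$ and $e^{ik'z}$ is the $(k-k')$-th Fourier coefficient of
\[
\varpi^2\rho^{-1}-\varpi(k+k')\rho^{-2}+kk'\rho^{-3}=\nu\nu'-V_{kk'}h+U_{kk'}h^2+O(h^3),
\]
less $\tilde\Omega^2(k)c_0^2/J$ on the diagonal. Here $\nu=k-\varpi$, $\nu'=k'-\varpi$, and
\[
V_{kk'}=3\nu\nu'+\varpi(\nu+\nu'),\qquad U_{kk'}=6\nu\nu'+3\varpi(\nu+\nu')+\varpi^2.
\]

At $a=0$ and $\varpi=sp$, the entry $(k-\varpi)^2-\tilde\Omega^2(k)$ vanishes on $b+\Z$ only at $k=b\pm1$. Indeed, $k+\tilde\Omega(k)$ increases on $\R$. The function $k-\tilde\Omega(k)$ increases on $(1,\infty)$, is positive elsewhere only on $(-1,0)$, and at $k=b-2$ is less than $b-1<\varpi$.

We reduce to these two modes. This gives a $2\times2$ matrix that is analytic in $(\varpi,\xi,a)$ and real symmetric for real arguments. Its diagonal entries are the unperturbed ones up to $O(a^2)$. Its off-diagonal entry is $O(a^2)$, and at the collision it equals $\frac14Sa^2+O(a^3)$, where
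\begin{align*}
S&=U_{b-1,b+1}-\tfrac32dV_{b-1,b+1}+\frac{V_{b-1,b}V_{b,b+1}}{\tilde\Omega^2(b)-q}\\
&=6(q-1)+6qp+qp^2-\tfrac32d\,(3(q-1)+2qp)
+\frac{q((4q-1)p^2+(12q-6)p+9(q-1))}{\tilde\Omega^2(b)-q}.
\end{align*}
Substitution of $d=1+\tau^{-2}$ and \eqref{E:add} yields $S=B/(2p)$.

The gradients of the diagonal entries in $(\varpi,\xi/\k)$ at the collision are
\[
2(s\pm1)\big(-1,\ 1\mp\tilde\Omega'(b\pm1)\big),
\]
and they are linearly independent. So both entries vanish at a real point $(\varpi_a,\xi_a)$ within $O(a^2)$ of the collision. At $(\varpi_a+a^2X,\xi_a)$ the determinant is
\[
-a^4\big(4(1-q)X^2+\tfrac1{16}S^2+O(a)\big).
\]
It vanishes at $X=\pm iS/(8\sqrt{1-q})+O(a)$. Since $j\k=\Omega(\k)+O(a^2)$, Theorem~\ref{T:first} follows. \qed

\section{Instability at arbitrary amplitude}

Consider now any wave train, normalized so that $j=1$. Let
\[
y(x)=\int_0^xw^{-2},\qquad \varphi(x)=\int_0^xw^{-1},\qquad L=y(\ell),\qquad T=\varphi(\ell).
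\]
By \eqref{E:ODE}, $F=(1+iw_y)/w$. We define a real analytic, real valued, $L$-periodic function of $y$ by
\begin{equation}\label{E:Q}
Q=\frac{(\sqrt w)_{yy}}{\sqrt w}-\frac1{4w^2}=-\frac i2F_y-\frac14F^2.
\end{equation}
Let $[E_n-\frac12\gamma_n,E_n+\frac12\gamma_n]$ be the closure of the $n$-th gap of the Hill operator $\mathcal H=D_y^2+Q$, and let $k_n=\pi n/L$. We use the following classical facts \cite{MW,MT,Tru}.
\begin{itemize}
\item The endpoints of the $n$-th gap are eigenvalues of $\mathcal H$ under the condition $g(y+L)=(-1)^ng(y)$, and $E_n=k_n^2+O(1)$. For large $n$ the other eigenvalues under this condition are at distance at least $n/C$.
\item Since $Q$ is analytic, $\gamma_n\leq Ce^{-n/C}$.
\item The $n$-th Dirichlet eigenvalue $\nu_n(y)$ on $[y,y+L]$ lies in the $n$-th closed gap. The value at $y+L$ of the solution of $\mathcal Hg=Eg$ with Cauchy data $(0,1)$ at $y$ is $s(y,E)=L\prod_{n\geq1}(\nu_n(y)-E)/k_n^2$.
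\end{itemize}

\begin{theorem}[Instability of every wave train]\label{T:all}
Every wave train of \eqref{E:main} is spectrally unstable. More precisely, there is $A>0$ such that $\gamma_n\geq e^{-An}$ for infinitely many $n$. For all large $n$ with this property, $\spec\L$ contains points
\[
\lambda_n^\pm=iE_n\pm\frac{L^2\gamma_n}{4\pi Tn}(1+o(1)),
\]
and it meets the circle $|\lambda-iE_n|=\gamma_n$ only on the imaginary axis. Hence $\spec\L\cap\{\Re\lambda>0\}$ is unbounded and has infinitely many connected components.
\end{theorem}

\subsection{Complex singularities}

\begin{lemma}[A singularity of $Q$]\label{L:sing}
The function $Q$ continues analytically along a path of finite length to a sector with vertex at some $y_1\in\mathbb C$, in which, as $y\to y_1$, either
\begin{enumerate}
\item[(i)] $Q\sim C(y-y_1)^{-4/3}$ with $C\in\mathbb C\setminus\{0\}$, or
\item[(ii)] $Q\sim\nu(\nu+1)(y-y_1)^{-2}$ with $\nu\in\mathbb C\setminus\Z$.
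\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\Im x|<\sigma$ be the largest strip in which $\rho$ is holomorphic. Then $K(D)\rho$ is holomorphic there too. By \eqref{E:profile}, $\rho$ has no zeros in the strip, and $w=1/\rho$. The Fourier series shows that $F$ is holomorphic for $-\sigma<\Im x<\sigma+2$. Since $e^{-2k}(1+\tanh k)=1-\tanh k$,
\begin{equation}\label{E:shift}
F(x+2i)=2\rho(x)-F(x)\qquad\text{for }|\Im x|<\sigma.
\end{equation}
With $W=w^3$, equation \eqref{E:ODE} reads
\begin{equation}\label{E:W}
W'=3i(1-Fw).
\end{equation}

\emph{Step 1: $\sigma$ is finite.} Suppose that $\sigma=\infty$. For $x\in\mathbb C$ let $B$ be the larger of $1$ and $\max_{|x'-x|\leq1}|F(x')|$. We claim that $|\rho(x)|\leq4B$. If not, consider the disc of radius $|W(x)|<1$ about $x$. Along each radius, as long as $|w|\leq2|w(x)|$, we have $|W'-3i|\leq3/2$ and thus $|W|\leq\frac{11}2|W(x)|<8|W(x)|$. So these bounds hold on the whole disc. Rouch\'e's theorem, applied with $W(x)+3i(x'-x)$, produces a zero of $W$. This contradiction proves the claim.

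Let $m(b)=\max_{\Im x=b}|\rho|$ and $b\geq1$. The Fourier coefficients satisfy $|\hat\rho(k)|\leq m(b-\frac12)e^{-(b-1/2)|k|}$. Hence $|F|\leq Cm(b-\frac12)$ for $0\leq\Im x\leq b+1$, and the claim gives $m(b)\leq C(1+m(b-\frac12))$. So $\rho$ is of exponential type, and it is a trigonometric polynomial. Having no complex zeros, it is a single exponential. Being real on $\R$, it is constant, a contradiction.

\emph{Step 2: continuation along segments.} Let $F$ be holomorphic near a closed segment, and let $w$ be a nonvanishing solution of \eqref{E:ODE} along the segment short of its endpoint $x_*$. By \eqref{E:W}, $|W'|\leq C(1+|W|)$, so $W$ has a finite limit at $x_*$. If the limit is not zero, then $w$ extends holomorphically to $x_*$. If it is zero, let $X$ solve
\begin{equation}\label{E:X}
X'(t)=\frac{t^2}{i(1-tF(X(t)))},\qquad X(t)=x_*+\frac{t^3}{3i}+O(t^4).
\end{equation}
This equation is regular at $(t,X)=(0,x_*)$, and its local first integral is constant along the curve $(w(x),x)$. Hence $x=X(w)$. So $w$ is a convergent series in $(x-x_*)^{1/3}$, and we may pass $x_*$ along a small half-circle. We obtain in this way a continuous solution on the prolonged segment. Its zeros cannot accumulate at a point where $F$ is holomorphic, because $W\to0$ and $W'\to3i$ there would make $W$ injective on the last part of the segment.

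\emph{Step 3: the second singularity.} By the definition of $\sigma$ and Step~2, there is a point $x_0$ with $\Im x_0=\sigma$ such that $w\to0$ as $x\to x_0$ vertically from below. Let $X$ be given by \eqref{E:X} with $x_*=x_0$, and let $\phi=F\circ X$. We continue $w$ up the vertical line toward $x_1=x_0+2i$, as in Step~2. Near $x_1$ we use the variable $t=1/\rho(x-2i)$. By \eqref{E:shift},
\begin{equation}\label{E:local}
x=X(t)+2i,\qquad F=\frac2t-\phi(t),\qquad \frac{dy}{dt}=\frac{X'(t)}{w^2}.
\end{equation}
These formulas persist under continuation in a punctured disc about $t=0$. Equation \eqref{E:ODE} becomes
\begin{equation}\label{E:wt}
w^2\frac{dw}{dt}=\frac{t^2-2tw+t^2\phi w}{1-t\phi}.
\end{equation}
In terms of $\beta=w/t$ and $\psi=t\phi/(1-t\phi)=O(t)$, this is
\begin{equation}\label{E:beta}
t\beta^2\frac{d\beta}{dt}=-(\beta^3+2\beta-1)-\psi(t)(\beta-1).
\end{equation}
On the vertical line $\beta$ is continuous. We distinguish two cases.

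\emph{Case 1: $\beta$ does not tend to a root of $\beta^3+2\beta-1$.} Then for some small $\delta>0$ there are points arbitrarily near $x_1$ at which $\beta$ is nonzero and at distance at least $\delta$ from the roots. Starting from such a point, we take $\beta$ as the independent variable. We move it into $\{|\beta|\geq3\}$ along a path of bounded length that avoids $0$ and keeps the distance $\delta$ from the roots, and then radially to infinity. While $|t|$ is small, \eqref{E:beta} gives $d\log t/d\beta=O(1)$ on the first part and $d\log w/d\beta=O(|\beta|^{-3})$ on the second. If $|t|$ is small enough initially, it therefore stays small, and $t\to0$, $w\to w_1\neq0$.

Equation \eqref{E:wt} is regular at $(0,w_1)$, so this branch of $w$ is holomorphic at $t=0$. By \eqref{E:local}, $y-y_1\sim t^3/(3iw_1^2)$ for some $y_1$, and $F\sim2/t$. Now \eqref{E:Q} gives (i).

\emph{Case 2: $\beta$ tends to a root $\beta_*$.} Write \eqref{E:beta} as $t\,d\beta/dt=\Psi(t,\beta)$. Then $\Psi(0,\beta_*)=0$ and $\partial_\beta\Psi(0,\beta_*)=-3-2\beta_*^{-2}$. One root lies in $(0,\frac12)$, and the other two are conjugate with $|\beta_*|^2>2$. So this derivative has negative real part. By the theorem of Briot and Bouquet \cite{Hille}, such an equation has a holomorphic solution $\beta_h$ with $\beta_h(0)=\beta_*$ whenever the derivative is not a positive integer. Along $x=x_1-i\varsigma$ we have $d\log t/d\log\varsigma\to1/3$ as $\varsigma\to0+$. If $\beta\not\equiv\beta_h$, then
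\[
\frac{d\log|\beta-\beta_h|}{d\log\varsigma}\to\tfrac13\Re(-3-2\beta_*^{-2})<0,
\]
which is incompatible with $\beta-\beta_h\to0$. Hence $\beta=\beta_h$.

By \eqref{E:local}, $y-y_1\sim t/(i\beta_*^2)$ for some $y_1$. So $-\frac i2F$ has a simple pole at $y_1$ with residue $-\nu$, where $\nu=\beta_*^{-2}$. If $\nu$ were an integer, then $\beta_*=1/(\beta_*^2+2)$ would be rational, but $\beta^3+2\beta-1$ has no rational root. Now \eqref{E:Q} gives (ii).

In both cases $w\neq0$ along the path before its endpoint. So $y$ is a local coordinate there, and we have indeed continued $Q$ as a function of $y$.
\end{proof}

\subsection{A lower bound for the gaps}

\begin{lemma}[Gap lengths]\label{L:gaps}
There is $A>0$ such that $\gamma_n\geq e^{-An}$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose instead that $\gamma_n$ decays faster than every exponential. Let $\nu_n=\nu_n(0)$. Then, for real $y$,
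\begin{equation}\label{E:pf}
\frac{s(y,E)}{s(0,E)}=\prod_{n\geq1}\frac{E-\nu_n(y)}{E-\nu_n}=1+\sum_{n\geq1}\frac{r_n(y)}{E-\nu_n},\qquad |r_n(y)|\leq C\gamma_n.
\end{equation}
Indeed, the residue of each partial product at $\nu_n$ is at most $\gamma_n\prod_{m\neq n}(1+\gamma_m/|\nu_n-\nu_m|)$ in modulus, and we may pass to the limit.

As a function of $y$, $s(y,E)$ is a sum of products of two solutions of $\mathcal Hg=Eg$. Hence $\Lambda s=4Es'$, where $\Lambda=-\partial_y^3+4Q\partial_y+2Q'$. Taking residues, we get
\begin{equation}\label{E:rn}
\Lambda r_n=4\nu_nr_n'.
\end{equation}
Together with interpolation between $r_n$ and $r_n'''$, this gives $|r_n^{(i)}|\leq Cn^i\gamma_n$ on $\R$ for $i\leq3$.

We continue $r_n$ by \eqref{E:rn} along the path of Lemma~\ref{L:sing}, which we may take to end with a straight segment. Near any compact part of the path, Gronwall's inequality bounds $(r_n,r_n'/n,r_n''/n^2)$ by $\gamma_ne^{Cn}$. On the last segment put $Y=y-y_1$ and $\varkappa=n+1/|Y|$. There $|Q-\nu_n|\leq C\varkappa^2$ and $|Q'|\leq C\varkappa^3$. So the vector $(r_n,r_n'/\varkappa,r_n''/\varkappa^2)$ solves a linear system with coefficients $O(\varkappa)$, and $|r_n|\leq\gamma_ne^{Cn}|Y|^{-C}$. Consequently the functions $R_k=\sum_n\nu_n^{k-1}r_n$, $k\geq1$, continue along the path, and on the last segment
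\begin{equation}\label{E:Rk}
|R_k|\leq C_k|Y|^{-C},\qquad\text{with an exponent independent of $k$.}
\end{equation}

On the other hand, \eqref{E:pf}, \eqref{E:rn} and $\Lambda s=4Es'$ give the Lenard recursion
\[
2R_1'=Q',\qquad 4R_{k+1}'=\Lambda R_k.
\]
It extends each $R_k$ to the sector. Let $q_0=\lim Y^2Q$. We have $R_1\sim c_1Y^{-p_1}$ with $c_1\neq0$, where $p_1=4/3$ in case (i) and $p_1=2$ in case (ii). Asymptotic relations may be differentiated in smaller sectors. So if $R_k\sim c_kY^{-p_k}$, then
\[
\Lambda R_k=\big(c_k(p_k+1)(p_k(p_k+2)-4q_0)+o(1)\big)Y^{-p_k-3}.
\]
Take $p_k=p_1+2(k-1)$. In case (i), $q_0=0$. In case (ii), $p_k(p_k+2)-4q_0=4(k-\nu)(k+\nu+1)$. In neither case does the coefficient vanish. By induction, $R_k\sim c_kY^{-p_k}$ with $c_k\neq0$ for all $k$. This contradicts \eqref{E:Rk}.
\end{proof}

\subsection{Reduction to Hill's equation}
Let $n$ be large, with $\gamma_n\geq e^{-An}$. We work with functions such that $g(y+L)=(-1)^ng(y)$, and we put
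\[
\mathcal Ug=w^{-1/2}e^{i(\omega\varphi+\vartheta+\mu y)}g(y),\qquad \vartheta(x)=\frac12\int_0^xw^{-3}.
\]
This function of $x$ has the Floquet exponent $\xi=(\omega T+\vartheta(\ell)+\mu L+n\pi)/\ell$. The parameters are complex and satisfy
\[
|\omega-E_n|\leq2\gamma_n,\qquad |\Re\mu|\leq\pi/L,\qquad |\Im\mu|\leq\epsilon,
\]
where $\epsilon>0$ is small and fixed. In particular $|\Im\xi|\leq1$, so multipliers involving $\tanh D$ are defined by Fourier series.

Write $G(k)=k-r(k)$, where $r(k)=k(1-\tanh k)$. Direct differentiation gives
\[
e^{-i(\omega\varphi+\vartheta)}\big((\omega-Dw)w(\omega-wD)-D\big)e^{i(\omega\varphi+\vartheta)}=Dw^3D-\frac1{4w^3}-\frac\omega w.
\]
Since $D=w^{-2}D_y$, it follows that
\begin{equation}\label{E:T}
\mathcal U^{-1}wP(\omega)\mathcal U=(D_y+\mu)^2+Q-\omega+\mathcal R,\qquad \mathcal R=\mathcal U^{-1}w\,r(D)\,\mathcal U.
\end{equation}
This operator is holomorphic in $(\omega,\mu)$, and symmetric in $L^2(dy)$ for real $(\omega,\mu)$.

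Let $g^\pm$ be real, orthonormal eigenfunctions of $\mathcal H$ for $E_n\pm\frac12\gamma_n$. We claim that
\begin{equation}\label{E:R}
\|\mathcal Rg^\pm\|_{L^2}\leq Ce^{-n^2/C},\qquad \|\mathcal Rg\|_{L^2}\leq Cn^{-2}\|g\|_{H^2}.
\end{equation}
Fix a small $\delta>0$. For $|\Im k|\leq1$ we have $|r(k)|\leq C\min(e^{-\delta\Re k},1+|k|)$. Hence, with norms over one period,
\[
\|r(D)f\|_{L^2}\leq C\|f(\cdot+i\delta)\|_{L^2}\qquad\text{and}\qquad \|r(D)f\|_{L^2}\leq C\|f\|_{H^1}.
\]
As $\varphi'>0$ on $\R$, we have $|e^{i\omega\varphi}|\leq Ce^{-n^2/C}$ on the line $\Im x=\delta$. On the same line $|g^\pm|\leq e^{Cn}$ by Gronwall's inequality. This proves the first estimate. For the second, split $g$ at the frequency $\epsilon'n^2$, with $\epsilon'$ small. The low part is at most $Cne^{C\epsilon'n^2}\|g\|_{L^2}$ on the line, so it contributes $O(e^{-n^2/C})\|g\|_{L^2}$. The high part $g_1$ contributes at most $C(n^2\|g_1\|_{L^2}+\|g_1\|_{H^1})\leq Cn^{-2}\|g\|_{H^2}$.

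\subsection{Proof of Theorem~\ref{T:all}}
Let $\Pi$ be the orthogonal projection onto the span of $g^\pm$, and let $\mathcal G=(\mathcal H-E_n)^{-1}(1-\Pi)$. Then $\|\mathcal G\|_{L^2\to H^i}\leq Cn^{i-1}$ for $i=0,1,2$. Since $(D_y^2-k_n^2)g^\pm=O(1)$ in $L^2$, the part of $g^\pm$ orthogonal to $\cos k_ny$ and $\sin k_ny$ is likewise $O(n^{i-1})$ in $H^i$. Thus $b=\av{D_yg^-,g^+}$ satisfies $|b|=k_n+O(1)$, while $\av{D_yg^\pm,g^\pm}=0$.

Let $|\mu|\leq\epsilon$, and write \eqref{E:T} as $\mathcal H-E_n+\mathcal V$. By \eqref{E:R},
\[
\|\mathcal V\mathcal G\|\leq C(|\mu|+n^{-1})\leq\tfrac12,\qquad \|(1-\Pi)\mathcal V\Pi\|\leq C(n|\mu|+e^{-n^2/C}).
\]
So we may eliminate $(1-\Pi)g$ by a Neumann series. Put $\omega=E_n+\gamma_nZ$ and $2|b|\mu=\gamma_nY$. Then \eqref{E:T} has a kernel if and only if a matrix of the form
\begin{equation}\label{E:matrix}
\begin{pmatrix}\frac12-Z&Yb/|b|\\Y\bar b/|b|&-\frac12-Z\end{pmatrix}+O\big((|\mu|+n^{-1})|Y|+\gamma_n^{-1}e^{-n^2/C}\big)
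\end{equation}
is singular. Its determinant $\mathcal D_n(Z,Y)$ is holomorphic, and real for real arguments. Because $\gamma_n\geq e^{-An}$,
\begin{equation}\label{E:D}
\mathcal D_n(Z,Y)\to Z^2-\tfrac14-Y^2\qquad\text{uniformly for $|Z|\leq2$, $|Y|\leq5$}.
\end{equation}
The exponent $\xi$ is real exactly when
\begin{equation}\label{E:real}
\Im Z=-\epsilon_n\Im Y,\qquad\text{where}\quad \epsilon_n=\frac L{2|b|T}\to0.
\end{equation}
By \eqref{E:D} and Rouch\'e's theorem, $\mathcal D_n(-\epsilon_nY,Y)$ has zeros $Y=\pm\frac i2+o(1)$. They satisfy \eqref{E:real}, and $i\omega=iE_n-i\gamma_n\epsilon_nY$ gives the points $\lambda_n^\pm$.

It remains to consider $i\omega\in\spec\L$ with $|Z|=1$. The corresponding real $\xi$ is attained, modulo $\k$, by some $\mu$ with $|\Re\mu|\leq\pi/L$ and $\Im\mu=O(\gamma_n)$. Suppose that $|\mu|>\epsilon$. Then
\[
|(k_m+\mu)^2-k_n^2|\geq(1+|m-n|)(1+|m+n|)/C\qquad\text{for all }m\in n+2\Z.
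\]
So the inverse of $(D_y+\mu)^2-k_n^2$ has norm $O(n^{i-1})$ from $L^2$ to $H^i$. By \eqref{E:R}, the operator \eqref{E:T} is then invertible for large $n$, a contradiction.

Hence $|\mu|\leq\epsilon$ and \eqref{E:matrix} is singular, which forces $|Y|\leq4$ if $\epsilon$ is small. By \eqref{E:real} and \eqref{E:D}, $Z$ is within $o(1)$ of $\pm1$, and $Y$ is within $o(1)$ of $\pm\sqrt3/2$. Both $(Z,Y)$ and $(\bar Z,\bar Y)$ are zeros of $\mathcal D_n$. On the segment between them $\partial_Y\mathcal D_n=\mp\sqrt3+o(1)$, and $\partial_Z\mathcal D_n$ is bounded. Therefore $|\Im Y|\leq C|\Im Z|=C\epsilon_n|\Im Y|$. So $Y$, $Z$ and $\omega$ are real. With Lemma~\ref{L:gaps}, the theorem is proved. \qed

\section{Nonlinear instability}

By Galilean invariance we may take the wave train $\bu_0=(\rho,u)$ to be stationary.

\begin{theorem}[Nonlinear instability]\label{T:NL}
Let $\bu_0$ be any wave train. Let $\mathbb D=\R$, or $\mathbb D=\R/N\ell\Z$ with $N$ any sufficiently large integer. There is $\epsilon_0>0$ such that, for all small $\delta>0$, \eqref{E:main} has a solution $\bu_0+\bv$ on an interval $[0,t_\delta]$, with $t_\delta\leq C|\log\delta|$ and $\bv$ bounded in $H^3(\mathbb D)\times H^{7/2}(\mathbb D)$, for which
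\[
\|\bv(0)\|_{H^s(\mathbb D)}\leq C_s\delta\quad\text{for every $s$},\qquad \|\bv(t_\delta)\|_{L^2(\mathbb D)}\geq\epsilon_0.
\]
In the periodic case, $\bu_0+\bv(t_\delta)$ is at $L^2$ distance at least $\epsilon_0$ from every translate of $\bu_0$.
\end{theorem}

\begin{proof}
Let $\Lambda_0=\sup\Re\spec\L$. It is positive by Theorem~\ref{T:all} and finite by Appendix~\ref{S:energy}. The operators $\L(\xi)$ form an analytic family with compact resolvents. Their eigenvalues and eigenfunctions can thus be chosen locally analytic away from isolated values of $\xi$ \cite{Kato}. So there is a compact interval $I\subset(0,\k/2)$ on which $\L(\xi)$ has an analytic eigenvalue $\lambda(\xi)$, with $\Re\lambda\geq\frac23\Lambda_0$, and an analytic eigenfunction $\bp_1(\xi)\neq0$. We extend both to $-I$ by complex conjugation.

If $\mathbb D=\R$, let $\mathfrak m$ be Lebesgue measure on $I\cup(-I)$. Otherwise choose $\xi_0\in I\cap(\k/N)\Z$, and let $\mathfrak m$ consist of unit masses at $\pm\xi_0$. The function $e(t)=\|e^{t\lambda}\|_{L^2(\mathfrak m)}$ satisfies $e'\geq\frac23\Lambda_0e$.

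The perturbation solves $\partial_t\bv=\L\bv+\mathcal N(\bv,\bv)$, where $\mathcal N(\bv,\tilde\bv)=-\partial_x(\zeta\tilde v,\frac12v\tilde v)$. We solve $(\partial_t-\L)\bv_p=\sum_{0<q<p}\mathcal N(\bv_q,\bv_{p-q})$ by real functions of the form
\[
\bv_p=\int e^{t\sum\lambda(\xi_i)+ix\sum\xi_i}\,\bp_p(\xi_1,\dots,\xi_p)(x)\,d\mathfrak m(\xi_1)\cdots d\mathfrak m(\xi_p).
\]
For $p\geq2$ we have $\Re\sum\lambda(\xi_i)>\Lambda_0$, so $\sum\lambda(\xi_i)-\L(\sum\xi_i)$ is invertible. This determines $\bp_p$ recursively as a smooth $\ell$-periodic function, with bounds uniform in the $\xi_i$. We expand $\bp_p$ in its Fourier series and apply Plancherel's theorem and Young's inequality, obtaining
\[
\|\bv_p(t)\|_{H^s}\leq C_{p,s}e(t)^p,\qquad \|\bv_1(t)\|_{L^2}\geq e(t)/C.
\]

Let $C_0$ be the constant in \eqref{E:energy}, and fix $m\geq1$ with $\frac23\Lambda_0(m+1)>C_0$. Let $\bv^a=\sum_{p\leq m}\delta^p\bv_p$, and define $t_\delta$ by $\delta e(t_\delta)=\epsilon_1$, where $\epsilon_1$ is small and fixed. On $[0,t_\delta]$, the function $\bu_0+\bv^a$ solves \eqref{E:main} up to a residual $O((\delta e(t))^{m+1})$. By \eqref{E:energy} and continuity, the exact solution with the same initial value exists on $[0,t_\delta]$ and differs from $\bu_0+\bv^a$ by $O((\delta e(t))^{m+1})$. Hence $\bv(t_\delta)=\delta\bv_1(t_\delta)+O(\epsilon_1^2)$ in $L^2$, and the first term has norm at least $\epsilon_1/C$. In the periodic case $\bv_1$ is orthogonal to all $\ell$-periodic functions, which gives the last assertion.
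\end{proof}

\appendix

\section{Energy estimate}\label{S:energy}

Let $X=H^3(\mathbb D)\times H^{7/2}(\mathbb D)$. Suppose that a smooth function $\bu^a=(\rho^a,u^a)$ solves \eqref{E:main} up to a residual $\mathbf r=(r_1,r_2)$, and that $\|\bu^a-\bu_0\|_{H^6}\leq\epsilon_*$. We show that the solution $\bu$ with the same initial value exists and satisfies
\begin{equation}\label{E:energy}
\|\bu-\bu^a\|_X(t)\leq C_0\int_0^te^{C_0(t-t')}\|\mathbf r(t')\|_X\,dt'
\end{equation}
as long as the left side is at most $\epsilon_*$. The constants $\epsilon_*$ and $C_0$ depend only on $\bu_0$ and $\mathbb D$.

Write $\bu=(\rho,u)=\bu^a+(\zeta,v)$. By Lemma~\ref{L:reg}, $\rho$ has a positive lower bound if $\epsilon_*$ is small. We have
\begin{align*}
\partial_t\zeta+u\partial_x\zeta+\rho\partial_xv&=-\zeta\partial_xu^a-v\partial_x\rho^a-r_1,\\
\partial_tv+u\partial_xv+K(D)\partial_x\zeta&=-v\partial_xu^a-r_2.
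\end{align*}
Let $S=K^{-1/2}$ and
\[
\mathcal E^2=\sum_{i=0}^3\int\big(\rho^{-1}(\partial_x^i\zeta)^2+(S(D)\partial_x^iv)^2\big)\,dx,
\]
so that $\mathcal E$ is equivalent to $\|(\zeta,v)\|_X$. In $d\mathcal E^2/dt$, the contributions of $\rho\partial_x^{i+1}v$ and $K(D)\partial_x^{i+1}\zeta$ cancel exactly. By the Leibniz rule, $[\partial_x^i,u]\partial_x\zeta$ and $[\partial_x^i,\rho]\partial_xv$ are $O(\mathcal E)$ in $L^2$. Also $[\partial_x^i,u]\partial_xv$ is $O(\mathcal E)$ in $H^{1/2}$, because $H^1$ functions multiply $H^{1/2}$ into itself. The function $S^2(k)=k\coth k$ is $1$-Lipschitz and at least $|k|$. Hence $|S(k)-S(k')||k'|\leq|k-k'|S(k')$, and
\[
\|[S(D),u]\partial_xf\|_{L^2}\leq C\|S(D)f\|_{L^2},
\]
since the Fourier transform of $\partial_xu$ is a measure of bounded mass. We integrate the remaining transport terms by parts, and note that $\partial_t\rho$ is bounded. The result is $d\mathcal E/dt\leq C\mathcal E+C\|\mathbf r\|_X$, which gives \eqref{E:energy}. The estimate holds uniformly when a small viscosity is added to the equations for $\zeta$ and $v$. Existence follows by letting the viscosity tend to zero.

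Finally, we may apply the calculation for $i=0$, over one period, to a Bloch solution $e^{\lambda t}\bv$ of the linearized equations. It gives $\Re\lambda\leq C$ uniformly in $\xi$, so $\sup\Re\spec\L<\infty$.

\end{document}
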